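\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mmod}[1]{\,\,(\text{mod}\,\,#1)}
\def\calH{{\mathcal H}}\def\calL{{\mathcal L}}\def\calP{{\mathcal P}}
\def\calZ{{\mathcal Z}}\def\dbZ{{\mathbb Z}}\def\dbR{{\mathbb R}}
\def\grN{{\mathfrak N}}\def\grM{{\mathfrak M}}\def\grS{{\mathfrak S}}
\def\bfx{{\mathbf x}}\def\bfy{{\mathbf y}}\def\SL{{\rm SL}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}\def\d{{\,{\rm d}}}

\begin{document}
\title[Waring's problem]{On Waring's problem:\\ two squares and three biquadrates revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that if the primes have level of distribution sufficiently close to $1$, then all large $n$ with $8\nmid n$ and $n\not\equiv14\mmod{16}$ are sums of two squares and three biquadrates. Neither a Riemann Hypothesis nor a condition modulo $3$ is assumed. Unconditionally, the expected asymptotic formula holds for all but $O(X^{1/4+\eps})$ integers up to $X$. The best earlier exponent was $3/8$.
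\end{abstract}
\maketitle

\section{Introduction}
A problem of Waring's type leaves the range of the conventional circle method once the reciprocals of its exponents have sum at most $2$. Sums of two squares and three cubes, treated by Linnik \cite{Lin} and Hooley \cite{Hoo2}, lie on this boundary. The equation
\begin{equation}\label{1.1}
n=u^2+v^2+x_1^4+x_2^4+x_3^4
\end{equation}
lies well beyond it. Friedlander and Wooley \cite{FW} solved (\ref{1.1}) in integers for all large $n$ with $8\nmid n$, $n\not\equiv2\mmod 3$ and $n\not\equiv14\mmod{16}$, assuming both the Elliott-Halberstam Conjecture and the Riemann Hypothesis for two Dirichlet $L$-functions. Our first theorem reaches more integers with a weaker hypothesis. We say that the primes have {\it level $\vartheta$} if, for every $A>0$,
\begin{equation}\label{1.2}
\sum_{q\le x^\vartheta}\max_{(a,q)=1}\Bigl|\pi(x;q,a)-\frac{\text{li}(x)}{\varphi(q)}\Bigr|\ll_A x(\log x)^{-A}.
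\end{equation}
The Elliott-Halberstam Conjecture asserts this for every $\vartheta<1$.

\begin{theorem}\label{t1}
There is an absolute constant $\delta>0$ for which the following holds, provided that the primes have level $1-\delta$. Let $n=16^hn_0$, where $n_0$ is sufficiently large and
\begin{equation}\label{1.3}
16\nmid n_0,\quad n_0\not\equiv14\mmod{16},\quad n_0\not\equiv24\mmod{32}.
\end{equation}
Then (\ref{1.1}) is soluble in integers.
\end{theorem}

The theorem covers all large odd numbers, and a set of density $9/10$ in all. The corresponding density is $13/24$ in \cite[Theorem 1.1]{FW}, and $3/5$ under the relaxed conditions of \cite[\S2]{FW}. We keep the strategy of that paper, which comes from Friedlander and Iwaniec \cite[\S14.8]{FI}. The removal of the Riemann Hypothesis is owed to the recent preprint \cite{OAI}, which proves that no Dirichlet $L$-function vanishes in the half-plane $\text{Re}\,s>7/8$. We use this result only to obtain (\ref{4.1}).

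\begin{corollary}\label{c1}
Under the hypothesis of Theorem \ref{t1}, and for each fixed $k\ge1$, all large integers are sums of two squares, three biquadrates and a positive $k$th power.
\end{corollary}

The principal new idea of this paper concerns what can be proved with no hypothesis. Let $R(n)$ count the solutions of (\ref{1.1}) in positive integers. Put $e(z)=e^{2\pi iz}$ and $S_k(q,a)=\sum_{x=1}^qe(ax^k/q)$, and let $\sum_a^*$ denote a sum over reduced residues modulo $q$. Define
$$A_s(q;n)=q^{-2-s}{\sum_a}^*S_2(q,a)^2S_4(q,a)^se(-an/q),\qquad \grS(n)=\sum_{q=1}^\infty A_3(q;n),$$
and write $c_0=\frac{\pi}{4}\Gamma(\frac54)^3/\Gamma(\frac74)$. When $\psi$ is positive and increases to infinity, let $E(X;\psi)$ be the number of $n\le X$ for which
$$|R(n)-c_0\grS(n)n^{3/4}|>n^{3/4}\psi(n)^{-1}.$$
As in \cite{FW}, we call $\psi$ {\it sedately increasing} if it is bounded by a constant times a sufficiently small power of its argument. For such $\psi$, the bound $E(X;\psi)\ll X^{1/2+\eps}\psi(X)^2$ was obtained in \cite{FW}. Zhao \cite{Zha} reduced $1/2$ to $3/8$, and we know of no later improvement.

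\begin{theorem}\label{t2}
Let $0<c<1$ and $\psi(t)=(\log 2t)^c$. Then, for each $\eps>0$,
\begin{equation}\label{1.4}
E(X;\psi)\ll X^{1/4+\eps}.
\end{equation}
For an arbitrary sedately increasing function $\psi$, one has
\begin{equation}\label{1.5}
E(X;\psi)\ll X^{7/20+\eps}\psi(X)^{12/5}.
\end{equation}
\end{theorem}

This theorem is independent of \cite{OAI}. The exponent $1/4$ is the one that Bessel's inequality would give if all five Weyl sums had square-root size on the minor arcs.

\begin{corollary}\label{c2}
All but $O(X^{1/4+\eps})$ natural numbers $n\le X$ are of the form (\ref{1.1}). Hence, if $\beta>1/4$ and $\mathcal B\subseteq\mathbb N$ has at least $X^\beta$ elements up to $X$ for all large $X$, then every large integer is the sum of two squares, three biquadrates and an element of $\mathcal B$.
\end{corollary}

The usual fourth moment estimates just fail to give (\ref{1.4}), and they do so for a wide range of denominators $q$. We extract a small prime factor $p$ from one variable, and use the averaging produced by the dilations $a\mapsto p^4a$ modulo $q$. The resulting saving is recorded in Lemma \ref{l5.1}.

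One would like to solve (\ref{1.1}) unconditionally for every large $n$. We have not achieved this, and Theorem \ref{t1} remains conditional.

Throughout, $p$ and $\varpi$ denote primes, $\tau$ is the divisor function, and $\chi_4$ is the non-principal character modulo $4$. Statements involving $\eps$ hold for all $\eps>0$, and $C$ is a positive constant that may vary from line to line.

\section{Congruence conditions and the biquadratic identity}
As in \cite{FW}, we start from the identity
\begin{equation}\label{2.1}
x^4+y^4+(x+y)^4=2(x^2+xy+y^2)^2.
\end{equation}
The form $x^2+xy+y^2$ represents $cp$ whenever $c\in\{1,3,4,12\}$ and $p\equiv1\mmod3$. It is therefore enough to find such $c$ and $p$ with $n-2c^2p^2$ a sum of two squares.

We first simplify $n$. Write $n_0=s^4n_1$ with $n_1$ free of fourth powers, and let $s_0$ be the largest prime power dividing $s$, with $s_0=1$ if $s=1$. Since $s$ is odd, the number $s_0^4n_1$ again satisfies (\ref{1.3}), and it tends to infinity with $n_0$. Solubility of (\ref{1.1}) is preserved on multiplying $n$ by a fourth power. We may thus suppose that $n=n_0$, and that at most one prime $p_0$ satisfies $p_0^4|n$. If there is none, put $p_0=1$. We may also suppose that
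$$N=2n$$
is not a square, since otherwise $n$ is itself a sum of two squares.

Choose $c\in\{1,3,4,12\}$ so that $3|c$ exactly when $n\equiv2\mmod3$, and $4|c$ exactly when $n\equiv1\mmod4$, $n\equiv2\mmod8$ or $n\equiv8\mmod{32}$. Let $p>3$. If $4|c$, then $2c^2p^2\equiv0\mmod{32}$. Otherwise $2c^2p^2\equiv2\mmod{16}$, and (\ref{1.3}) leaves only the cases $n\equiv3\mmod4$, $n\equiv4\mmod8$ and $n\equiv6\mmod{16}$. In every case,
\begin{equation}\label{2.2}
n-2c^2p^2=2^jb_p,\qquad 0\le j\le3,\quad b_p\equiv1\mmod4,\quad 3\nmid b_p.
\end{equation}
In \S4 we find $p\equiv1\mmod3$ for which $b_p$ is positive and has no prime factor congruent to $3$ modulo $4$. This proves Theorem \ref{t1}. Corollary \ref{c1} follows because one of $n-1$ and $n-2^k$ is odd.

The two classes omitted in (\ref{1.3}) cannot be reached through (\ref{2.1}). For if $n=u^2+v^2+2m^2$, then $2n=(u+v)^2+(u-v)^2+(2m)^2$. This is impossible when $n_0\equiv14\mmod{16}$. When $n_0\equiv24\mmod{32}$ it forces $2^{2h+1}\|m$, so that $m$ is not of the form $x^2+xy+y^2$.

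\section{Integral points on a hyperboloid}
The sieve argument needs information on the solutions of $m^2+qr=N$ in residue classes. In \cite{FI,FW} this comes from \cite{DFI2}. We prove what we need directly, since our discriminants need not be fundamental. The methods are known: we use the approach of Iwaniec \cite{Iwa} and Duke \cite{Duk} when the square-free part of $N$ is large, and Hecke operators when it is small.

Fix a smooth function $\phi\ge0$, supported in $[1,2]$ and not identically zero. For $\gamma\in\Gamma_0(4)$ with lower row $(c,d)$, and $z=x+iy$, let
$$j(\gamma,z)=\Bigl(\frac cd\Bigr)\epsilon_d^{-1}\Bigl(\frac{cz+d}{|cz+d|}\Bigr)^{1/2}$$
be the factor of automorphy of $y^{1/4}\sum_me(m^2z)$.

\begin{lemma}\label{l3.1}
Let $4|L$, and let $N=Dt^2$ with $D$ square-free and $D>N^{1/20}$. Suppose that $\Theta$ is continuous, that $|\Theta|\le1$, and that $\Theta(\gamma z)=j(\gamma,z)\Theta(z)$ for $\gamma\in\Gamma_0(L)$. Then, for an absolute constant $\delta_0>0$,
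$$\int_0^\infty\!\!\int_0^1\Theta(x+iy)e(-Nx)\phi(Ny)y^{-2}\d x\d y\ll LN^{3/4-\delta_0}.$$
\end{lemma}

\begin{proof}
We may assume that $N$ is large. By unfolding, the integral is the inner product of $\Theta$ with
$$U(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(L)}\overline{j(\gamma,z)}\,\phi(N\,\text{Im}\,\gamma z)\,e(N\,\text{Re}\,\gamma z).$$
As $\|\Theta\|_2\ll L$, it suffices to show that $\|U\|_2^2\ll N^{3/2+\eps}E^{-1/2}$, where $E=D^{1/4000}$. A second unfolding gives
$$\|U\|_2^2=O(N)+\sum_{c>0,\ L|c}K(c)J(c/N),$$
where $K(c)=\sum_d^*\epsilon_d(\frac cd)e(N(d+\bar d)/c)$, with $d$ running modulo $c$, and
$$J(u)=\int_0^\infty\!\!\int_{-\infty}^\infty\phi(y)\phi\Bigl(\frac y{u^2|z|^2}\Bigr)e\Bigl(-x-\frac x{u^2|z|^2}\Bigr)\Bigl(\frac{z}{|z|}\Bigr)^{-1/2}\frac{\d x\d y}{y^2}.$$
The integrand is supported on $u|z|\asymp1$. Thus $u^iJ^{(i)}(u)\ll_i u^{-1-i}$, and $J(u)=0$ for $u>1$.

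Write $c=c_1c_2$, where $c_1|(LN)^\infty$ and $(c_2,LN)=1$. Quadratic reciprocity, the Chinese Remainder Theorem and Sali\'e's evaluation \cite[Lemma 12.4]{IK} give
$$K(c)=\kappa\,c_2^{1/2}\Bigl(\frac N{c_2}\Bigr)\sum_{v^2\equiv1\mmod{c_2}}e(2N\bar c_1v/c_2),$$
where $|\kappa|\le c_1$, and $\kappa$ depends on $c_2$ only modulo $c_1$. The roots $v$ correspond to the coprime factorisations $c_2=ab$, with $v\equiv-1\mmod a$ and $v\equiv1\mmod b$. Then
\begin{equation}\label{3.1}
e\Bigl(\frac{2N\bar c_1v}{c_2}\Bigr)=e\Bigl(\frac{4N\overline{c_1a}}b\Bigr)e\Bigl(\frac{2N\overline{ab}}{c_1}\Bigr)e\Bigl(-\frac{2N}{c_1ab}\Bigr).
\end{equation}

Fix $c_1$ and dyadic ranges $A<a\le2A$, $B<b\le2B$ with $c_1AB\le N$. There are $O(N^\eps)$ choices, and each contributes $O(N(AB)^{1/2})$ trivially. We may therefore suppose that $AB>N/E$, whence $c_1\le E$. We may also take $B\le A$, since changing $v$ to $-v$ interchanges $a$ and $b$ and conjugates (\ref{3.1}). Fix $a$ and $b$ modulo $c_1$, and remove the smooth factors by partial summation. The contribution is then $\ll E^6N^{1/2}|\Sigma|$, where
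$$\Sigma=\sum_{(a,b)=1}\Bigl(\frac N{ab}\Bigr)e\Bigl(\frac{4N\overline{c_1a}}b\Bigr),$$
and $a$ and $b$ run over reduced classes modulo $c_1$ in subintervals of their ranges.

Duke, Friedlander and Iwaniec \cite{DFI1} proved that, for $k\ge1$ and arbitrary coefficients supported on $(M,2M]$ and $(B,2B]$,
$$\sum_{(m,b)=1}\alpha_m\beta_be(k\bar m/b)\ll\|\alpha\|_2\|\beta\|_2(k+MB)^{14/29}(M+B)^{1/58+\eps}.$$
Taking $m=c_1a$ gives $\Sigma\ll N^{1+\eps}B^{-1/58}$, which suffices when $B\ge D^{1/10}$. When $B<D^{1/10}$, the conductor of $(\frac{4N}{\cdot})$ is at least $D$, and so exceeds $c_1b$. Its product with any character modulo $c_1b$ is therefore non-principal. We split $a$ into classes modulo $c_1b$ and apply the P\'olya-Vinogradov inequality, obtaining $\Sigma\ll B^2(Nc_1B)^{1/2+\eps}\ll N^{4/5}$. This also suffices.
\end{proof}

Identify $\bfx=(q,m,r)$ with the binary form $q\xi_1^2+2m\xi_1\xi_2-r\xi_2^2$, and write $\bfx g$ for the result of substituting the matrix $g$. Put
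$$\Delta(\bfx)=m^2+qr,\qquad\|\bfx\|^2=m^2+\tfrac12(q^2+r^2).$$
Then $\Delta(\bfx g)=(\det g)^2\Delta(\bfx)$, and the norm is invariant under rotations. Let $\Lambda=d_1\dbZ\times d_2\dbZ\times d_3\dbZ$ and $\ell=d_1d_2d_3$. For $g\in\SL_2(\dbR)$ define
$$\calH_N(\Lambda,g)=\sum_{\substack{\bfx\in\Lambda\\ \Delta(\bfx)=N}}\Psi(\|\bfx g\|^2/N),\qquad\Psi(u)=\int_1^2\phi(v)v^{-5/4}e^{-2\pi uv}\d v.$$

Let $g_K=\text{diag}(K^{1/2},K^{-1/2})$, where $K\ge\frac12$, and let $N$ be a positive non-square. An integral point with $\Delta(\bfx)=N$ and $\|\bfx g_K\|\le u\sqrt N$, where $u\ge1$, satisfies
\begin{equation}\label{3.2}
0<|q|\le2u\sqrt N/K\quad\text{and}\quad\bigl||m|-\sqrt N\bigr|\le2uK|q|.
\end{equation}
Each choice of $q$ and of $m$ modulo $q$ thus gives $O(uK)$ such points, and there are $O(u^3N)$ in all. Since $\calH_N(\dbZ^3,g)$ is left invariant under $\SL_2(\dbZ)$, reduction theory shows that
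\begin{equation}\label{3.3}
\calH_N(\Lambda,g)\ll N\quad\text{uniformly in $\Lambda$ and $g$.}
\end{equation}

\begin{lemma}\label{l3.2}
Let $N$ be a positive non-square with $\varpi^5\nmid N$ for all $\varpi|2\ell$. Suppose that the entries of $g,g'\in\SL_2(\dbR)$ are bounded by $G\ge 2$. Then, with absolute constants $C,\delta_1>0$,
$$\calH_N(\Lambda,g)-\calH_N(\Lambda,g')\ll(\ell G)^CN^{1/2-\delta_1}.$$
\end{lemma}

\begin{proof}
Let $D$ be the square-free part of $N$, and suppose first that $D>N^{1/20}$. The lattice $\Lambda'$ dual to $\Lambda$ with respect to $\Delta$ lies in $(2\ell)^{-1}\dbZ^3$. For $\lambda\in\Lambda'/\Lambda$, consider Siegel's theta series
$$\Theta_\lambda(z,g)=y^{3/4}\sum_{\bfx\in\lambda}e(x\Delta(\bfx))\exp(-2\pi y\|\bfx g\|^2).$$
Under $\SL_2(\dbZ)$ the vector $(\Theta_\lambda)$ transforms by unitary matrices independent of $g$, and under $\Gamma_0(4\ell^2)$ the component $\Theta_0$ transforms by a scalar independent of $g$ (see \cite[Proposition 1.6]{Shi} and \cite[Theorem 4.1]{Bor}). This scalar is $j(\gamma,z)$. Indeed, when $g$ is the identity, Poisson summation in $r$ shows that $\Theta_0$ is $y^{1/4}\sum_me(d_2^2m^2z)$ times a $\Gamma_0(d_1d_3)$-invariant function.

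It follows that the length of the vector $(\Theta_\lambda(z,g)-\Theta_\lambda(z,g'))$ is $\SL_2(\dbZ)$-invariant. For $y\ge\frac12$ it is $O((\ell G)^C)$, because the terms with $\bfx=\mathbf 0$ cancel. Hence $\Theta_0(z,g)-\Theta_0(z,g')\ll(\ell G)^C$ for all $z$. For this difference the integral in Lemma \ref{l3.1} equals $N^{1/4}(\calH_N(\Lambda,g)-\calH_N(\Lambda,g'))$, and the required bound follows.

Now suppose that $D\le N^{1/20}$. Let $\Gamma$ consist of the elements of $\SL_2(\dbZ)$ that are diagonal modulo $\ell$. This group preserves $\Lambda$ and is conjugate to $\Gamma_0(\ell^2)$, and we regard $\calH_N=\calH_N(\Lambda,\cdot)$ as a function on $\Gamma\backslash\mathbb H$. For $(a,2\ell)=1$ let $T_a$ be the Hecke operator of degree $\sum_{d|a}d$. Its norm on the orthogonal complement of the constants is at most $\tau(a)a^{1/2+7/64}$ (see \cite{KS} for the cuspidal spectrum; the continuous spectrum gives $\tau(a)a^{1/2}$). For $p\nmid2\ell$ we have
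$$T_p\calH_N=\calH_{Np^2}+\Bigl(\frac Np\Bigr)\calH_N+p\calH_{N/p^2},$$
the last term being absent unless $p^2|N$. To see this, note that the left side counts each $\bfy\in\Lambda$ with $\Delta(\bfy)=Np^2$ once for every lattice, containing $\dbZ^2$ with index $p$, on which $\bfy$ is integral. There is one such lattice if $p\nmid\bfy$, there are $1+(\frac Np)$ if $p\|\bfy$, and there are $p+1$ if $p^2|\bfy$.

Write $N=N_1t^2$, with $t$ maximal subject to $(t,2\ell)=1$. Then $N_1\le(2\ell)^4D$, and the Hecke relations give
$$\calH_N=\sum_{ab=t}\mu(b)\Bigl(\frac{N_1}b\Bigr)T_a\calH_{N_1}.$$
By (\ref{3.3}), there is therefore a constant $h$ with
$$\|\calH_N-h\|_2\ll t^{3/4}\ell^2N_1\ll\ell^6N^{17/40}.$$
The divisor bound shows that $O((u\sqrt N)^{1+\eps})$ integral points have $\Delta(\bfx)=N$ and $\|\bfx\|\le u\sqrt N$. So the gradient of $\calH_N$ is $O(G^CN^{1/2+\eps})$ within unit distance of $gi$. Also, a disc of radius $G^{-C}$ about $gi$ maps to $\Gamma\backslash\mathbb H$ with bounded multiplicity. Integrating $|\calH_N-h|^2$ over a disc on which it stays comparable to its central value, we obtain
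$$|\calH_N(g)-h|\ll G^C\bigl(\|\calH_N-h\|_2+N^{1/4+\eps}\|\calH_N-h\|_2^{1/2}\bigr)\ll(\ell G)^CN^{37/80+\eps}.$$
The same holds at $g'$, and the proof is complete.
\end{proof}

Let $\mathcal X$ be the set of primitive $\bfx\in\dbZ^3$ with $\Delta(\bfx)=N$. M\"obius inversion expresses the part of $\calH_N(\Lambda,g)$ coming from $\mathcal X$ as $\sum_{f^2|N}\mu(f)\calH_{N/f^2}(\Lambda_f,g)$, where $\Lambda_f$ has $d_i/(d_i,f)$ in place of $d_i$. So Lemma \ref{l3.2} holds for this part too, after reducing $\delta_1$. We apply it with $g=g_K$ and $g'=\gamma^{-1}g_K$, where $K\ge1$, and average over lifts $\gamma$ of the elements of $\SL_2(\dbZ/\ell\dbZ)$. These may be chosen with entries $O(\ell^3)$. If $\pi_\Lambda(\bfx)$ is the proportion of $\gamma$ with $\bfx\gamma\in\Lambda$, the outcome is
\begin{equation}\label{3.4}
\sum_{\bfx\in\mathcal X}\bigl(1_\Lambda(\bfx)-\pi_\Lambda(\bfx)\bigr)\Psi(\|\bfx g_K\|^2/N)\ll(\ell K)^CN^{1/2-\delta_1}.
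\end{equation}

\section{The proof of Theorem \ref{t1}}
We return to the notation of \S2. Let $\delta$ be small, and let $N$ be large in terms of $\delta$. The implied constants in (\ref{4.2}) and (\ref{4.4}) will be independent of $\delta$. Put
$$\chi=\Bigl(\frac{4N}{\cdot}\Bigr),\qquad x=\frac{\sqrt N}{4c},\qquad z=N^{1/2-\delta}.$$
We sift the numbers $b_p$ of (\ref{2.2}) with $p\le x$, $p\equiv1\mmod3$ and $p\nmid N$. They are positive and coprime to $N$, and $N-(2cp)^2=2^{j+1}b_p$. Each of their prime factors therefore satisfies $\chi(\varpi)=1$. Let $\calP$ be the set of primes $\varpi>3$ with $\varpi\equiv3\mmod4$ and $\chi(\varpi)=1$. Let $S$ count the $p$ for which $b_p$ has no prime factor in $\calP$ below $z$, and put
$$\Xi=\frac{\sqrt N}{\log N}\prod_{\varpi\le N,\ \varpi\in\calP}\Bigl(1-\frac2\varpi\Bigr),\quad\text{so that}\quad\Xi\gg\frac{\sqrt N}{(\log N)^2}.$$

For square-free $d$ composed of primes in $\calP$, the condition $d|b_p$ places $p$ in $\tau(d)$ reduced classes modulo $3d$. The sieve density is thus $2/(\varpi-1)$. By (\ref{1.2}) and Cauchy's inequality, the remainders with $d\le\frac13x^{1-\delta}$ sum to $O(x(\log x)^{-A})$.

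Both $\chi$ and $\chi\chi_4$ are non-principal. If $\chi'$ is either of them, the zero-free half-plane of \cite[Theorem 1.1]{OAI} and the explicit formula give $\sum_{\varpi\le y}\chi'(\varpi)\log\varpi\ll y^{7/8}\log^2(Ny)$. Hence, with $w_0=(\log N)^{16}$,
\begin{equation}\label{4.1}
\sum_{w\le\varpi<w',\ \varpi\in\calP}\frac2{\varpi-1}\le\frac12\log\frac{\log w'}{\log w}+O\Bigl(\frac1{\log w}\Bigr)\qquad(w'>w\ge w_0).
\end{equation}
We sift the primes below $w_0$ by the fundamental lemma, at level $D_1=\exp(\sqrt{\log N})$. We sift the others by the semi-linear sieve, at level $D_2=x^{1-\delta}/(3D_1)$. With $s=\log D_2/\log z$, the latter has a bounded upper function and the lower function
$$f(s)=\Bigl(\frac{e^\gamma}{\pi s}\Bigr)^{1/2}\int_1^s\frac{\d t}{\sqrt{t(t-1)}}\qquad(1\le s\le3),$$
where $\gamma$ is Euler's constant (see \cite[Chapters 6, 11 and 14]{FI}). If $\lambda_1^\pm$ and $\lambda_2^\pm$ are the majorants and minorants of the two sieves, then $\lambda_1^+\lambda_2^--(\lambda_1^+-\lambda_1^-)\lambda_2^+$ is a minorant for the combined sifting. Its main term is $f(s)+o(1)$ times the expected product. Since $s\ge1+\delta$, we conclude that
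\begin{equation}\label{4.2}
S\gg\delta^{1/2}\,\Xi.
\end{equation}

Let $T$ count the surviving $p$ for which $b_p$ has a prime factor in $\calP$. Since $b_p\equiv1\mmod4$, these have
$$b_p=k\varpi_1\varpi_2,\qquad z\le\varpi_1\le\varpi_2,\qquad k\le N^{2\delta},$$
where every $\varpi|k$ satisfies $\chi(\varpi)=\chi_4(\varpi)=1$. Choose a power of two $K\le N^\delta$ with $\frac12\sqrt N<K\varpi_1\le\sqrt N$. Then
$$\bfx=(q,m,r)=(\varpi_1,\,2cp,\,2^{j+1}k\varpi_2)$$
lies in $\mathcal X$, and its weight $\Psi(\|\bfx g_K\|^2/N)$ is $\gg1$. Let $y=N^{\eta_0}$, where $\eta_0$ is a small absolute constant and $\delta\le\eta_0$. Apart from at most $y$ values of $p$, the product $qmr$ has no prime factor in
$$\mathcal Q=\{\varpi:\ 5<\varpi\le y,\ \varpi\nmid kp_0\}.$$

We first bound the total weight $H$ of $\mathcal X$. Let $\rho(q)$ count the classes $m$ modulo $q$ that occur in points of $\mathcal X$. This function is multiplicative, and $\rho(\varpi^i)=1+\chi(\varpi)$ when $\varpi\nmid N$. When $\varpi|N$ we have $\rho(\varpi^i)\le4\varpi^{\lfloor i/2\rfloor}$. On separating the cases $\varpi\|N$ and $\varpi^2|N$, we also find that $\rho(\varpi)/\varpi+\rho(\varpi^2)/\varpi^2\le1/\varpi$. Write $q=q_1q_2$ with $q_1|N^\infty$ and $(q_2,N)=1$, and let $Y\ge N^{1/4}$. The terms with $q_1>\sqrt Y$ contribute $O(Y^{3/4+\eps})$ to $\sum_{q\le Y}\rho(q)$. For the others we sum over $q_2$ using the standard bound \cite[Theorem 01]{HT}, and obtain
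$$\sum_{q\le Y}\rho(q)\ll\frac Y{\log Y}\prod_{\varpi\le Y}\Bigl(1+\frac{1+\chi(\varpi)}\varpi\Bigr).$$
By (\ref{3.2}) and the exponential decay of $\Psi$, therefore,
\begin{equation}\label{4.3}
H\ll\sqrt N\prod_{\varpi\le N}(1+\chi(\varpi)/\varpi).
\end{equation}

Next we compute the proportions in (\ref{3.4}). Fix $\bfx\in\mathcal X$, and write $(q,m,r)$ for the coordinates of $\bfx\gamma$. The columns of a random $\gamma$ modulo $\varpi$ give a random ordered pair of distinct points of the projective line. One has $\varpi\nmid qmr$ exactly when both points are non-isotropic for $\bfx$ and they are not orthogonal. The probability $g(\varpi)$ that $\varpi|qmr$ is therefore
$$\frac{5\varpi-3}{\varpi(\varpi+1)},\qquad\frac1\varpi,\qquad\frac2{\varpi+1},$$
according as $\chi(\varpi)$ is $1$, $-1$ or $0$. Likewise, the probability that $k|r$ is
$$h(k)=\prod_{\varpi^i\|k}\frac2{\varpi^i+\varpi^{i-1}}.$$
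None of these depends on $\bfx$, and distinct primes behave independently.

Let $d$ be square-free and composed of primes in $\mathcal Q$. The indicator function of the conditions $k|r$ and $d|qmr$ is a signed sum of at most $\tau(d)^3$ functions $1_\Lambda$, each with $\ell|kd^3$. The hypothesis of Lemma \ref{l3.2} holds by the reductions of \S2. So (\ref{3.4}) shows that the points of $\mathcal X$ satisfying these conditions have total weight
$$h(k)g(d)H+O((kdK)^CN^{1/2-\delta_1}).$$
We apply Selberg's upper bound sieve at level $y^2$, and sum over $k$ and the $O(\delta\log N)$ values of $K$. If $\eta_0$ is small enough, this gives
$$T\ll\delta(\log N)\max_KH\sum_kh(k)\prod_{\varpi\in\mathcal Q}(1-g(\varpi))+N^{1/2-\delta_1/2}.$$
By (\ref{4.3}) and Mertens' theorem,
$$H\prod_{\varpi\in\mathcal Q}(1-g(\varpi))\ll\Bigl(\frac k{\varphi(k)}\Bigr)^5\frac{\sqrt N}{(\log N)^2}\prod_{\varpi\le N,\ \chi(\varpi)=1}\Bigl(1-\frac2\varpi\Bigr).$$
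Moreover $\sum_kh(k)(k/\varphi(k))^5\ll\prod(1+2/\varpi)$, the product being over $\varpi\le N$ with $\chi(\varpi)=\chi_4(\varpi)=1$. Consequently
\begin{equation}\label{4.4}
T\ll\delta\,\Xi.
\end{equation}
By (\ref{4.2}) and (\ref{4.4}), we have $S>T$ for a suitable absolute $\delta>0$. Some $b_p$ thus has no prime factor congruent to $3$ modulo $4$, and Theorem \ref{t1} follows.

\section{Mean values at rational points}
We now leave behind the notation of \S\S2--4. Let $X$ be large, and put
$$P=X^{1/4},\qquad\calL=\log X,\qquad W=X^{1/100},\qquad M_0=\exp((\log\calL)^2).$$
Fix $\kappa\in(0,1)$ and put $\eta=\kappa/1000$. Implied constants may depend on $\kappa$. By a {\it sum of length $Y$} we mean $\sum_{y\le Y}c_ye(\alpha y^4)$, with arbitrary coefficients $|c_y|\le1$.

For every integer $N$, the solutions of $x^4\equiv N\mmod{p^j}$ lie in
\begin{equation}\label{5.1}
\text{at most $8$ residue classes modulo $p^{\lceil j/4\rceil}$.}
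\end{equation}
Landreau's inequality \cite{Lan} states that $\tau(m)\ll_i\sum_{d|m,\,d\le m^{1/i}}\tau(d)^i$ for each $i\ge2$. Together these show that, for fixed $k$ and uniformly for $Y\ge2$ and $|N|\le Y^5$,
\begin{equation}\label{5.2}
\sum_{x\le Y,\ x^4\ne N}\tau(|N-x^4|)^k\ll Y(\log Y)^{C}.
\end{equation}

Write $\sum_QF$ for $\sum_{Q/2<q\le Q}\sum_a^*F(a/q)$, where $Q\le4P^2$. If $F(\alpha)=\sum_mc_me(\alpha m)$, then extending the sum to all $a$ modulo $q$ gives the following discrete form of Br\"udern's lemma \cite[Lemma 2]{Bru}:
\begin{equation}\label{5.3}
{\sum}_Q|F|^2\le Q^2\sum_m|c_m|^2+Q\sum_{m\ne m'}|c_mc_{m'}|\tau(|m-m'|).
\end{equation}
By Hua's lemma and (\ref{5.2}), a sum $h$ of length $Y$, with $2\le Y\le P$, therefore satisfies
\begin{equation}\label{5.4}
{\sum}_Q|h|^4\ll Q^2Y^{2+\eps}+QY^4\calL^C.
\end{equation}
It is the second term here that has to be improved.

\begin{lemma}\label{l5.1}
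Suppose that $M_0\le M\le X^\eta$, and that $h$ is a sum of length $Y=P/M$. Let $g(\alpha)=\sum_ph(p^4\alpha)$, where $p$ runs over any set of primes in $(M,2M]$. Then for $W\le Q\le4P^2$ and every $A>0$,
$${\sum}_Q|g|^4\ll Q^2P^2X^{6\eta}+QP^4\calL^{-A}.$$
\end{lemma}

\begin{proof}
There are $O(\calL)$ primes $p$ dividing $q$. To these we apply H\"older's inequality and the argument giving (\ref{5.4}), noting that $\tau(p^4m)\le5\tau(m)$. Their contribution is $\ll M\calL^C(Q^2Y^{2+\eps}+QY^4)$, which is acceptable.

Let $g_q$ be the part of $g$ with $p\nmid q$. On the reduced residues modulo $q$, expand
$$|h(a/q)|^2=\sum_{\chi\bmod q}c(\chi)\chi(a).$$
Cauchy's inequality gives $|g_q(a/q)|^2\le M\sum_{p\nmid q}|h(p^4a/q)|^2$. Squaring and using orthogonality, we obtain
\begin{equation}\label{5.5}
{\sum_a}^*|g_q(a/q)|^4\le M^2\varphi(q)\sum_\chi|c(\chi)|^2\Bigl|\sum_p\chi^4(p)\Bigr|^2.
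\end{equation}
Call $\chi$ {\it bad} if $|\sum_p\chi^4(p)|>M^{1-\eta}$. The other characters contribute at most $M^{4-2\eta}\sum_a^*|h(a/q)|^4$ to (\ref{5.5}). By (\ref{5.4}), the sum of this over $q$ is
$$\ll Q^2M^2P^{2+\eps}+QP^4M_0^{-2\eta}\calL^C,$$
which is again acceptable.

To count the bad characters, let $k$ be least with $(2M)^k\ge q$. Then $(2M)^k\le q^2$ and $2k\le M^\eta$. By orthogonality,
$$\sum_\chi\Bigl|\sum_p\chi(p)\Bigr|^{2k}\le(q+(2M)^k)\,k!\,M^k\le2(2kM^2)^k.$$
Hence at most $2(2kM^{2\eta})^k\le2q^{6\eta}$ characters have $|\sum_p\chi(p)|>M^{1-\eta}$. The map $\chi\mapsto\chi^4$ has kernel of size $O(q^\eps)$, so there are $O(q^{7\eta})$ bad characters.

Let $\nu_q$ count the pairs of distinct $y,y'\le Y$ with $y^4\equiv y'^4\mmod q$. Then $|c(\chi)|\le(Y+\nu_q)q/\varphi(q)$ for every $\chi$. The divisor bound gives $\sum_q\nu_q\ll Y^{2+\eps}$. Since $q^{1/4}\le Y$, we also have $\nu_q\ll Y^2q^{\eps-1/4}$ by (\ref{5.1}). After summation over $q$, the bad characters therefore contribute
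$$\ll M^4Q^{1+8\eta}(QY^2+Y^{4+\eps}Q^{-1/4})\ll Q^2P^2X^{6\eta}+QP^4W^{-1/5}.$$
This completes the proof.
\end{proof}

Let $\calZ\subseteq(X/2,X]$ be a set of $Z$ integers, and let $K(\alpha)=\sum_{n\in\calZ}\xi_ne(-\alpha n)$, where $|\xi_n|\le1$. Let $I$ count the solutions of $n-n'=x^4-y^4$ with $n,n'\in\calZ$ and $1\le x,y\le P$. By Davenport's method, in the form given by Kawada and Wooley \cite[Lemma 2.1]{KW} (see also \cite[\S4]{FW}),
\begin{equation}\label{5.6}
I\ll PZ+P^{1/2+\eps}Z^{3/2}.
\end{equation}

\begin{lemma}\label{l5.2}
Let $g$ be as in Lemma \ref{l5.1}, let $h_2$ and $h_3$ be sums of length $P$, and suppose that $Z\ge P^{1+\kappa}$. Then for every $A>0$,
$$\sum_{W<q\le4P^2}\frac1q{\sum_a}^*|(gh_2h_3K)(a/q)|\ll P^3Z\calL^{-A}.$$
\end{lemma}

\begin{proof}
Consider a dyadic range with $W\le Q\le4P^2$, and put $\lambda=Q/P^2$. By (\ref{5.6}) we have $I\ll Z^2P^{-\kappa/3}$. From (\ref{5.3}) and (\ref{5.2}), the sum $\sum_Q|h_3K|^2$ is $O(Q^2I+QP^2Z^2\calL^C)$. By the large sieve it is also $O(XI)$. Together with (\ref{5.4}) and Lemma \ref{l5.1}, this gives, for any $A'>0$,
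\begin{align*}
{\sum}_Q|g|^4&\ll QP^4(\calL^{-A'}+\lambda X^{6\eta}),\\
{\sum}_Q|h_2|^4&\ll QP^4(\calL^C+\lambda X^{6\eta}),\\
{\sum}_Q|h_3K|^2&\ll QP^2Z^2\min\{\calL^C,\lambda^{-1}P^{-\kappa/3}\}.
\end{align*}
Apply H\"older's inequality with exponents $4$, $4$, $2$. If $\lambda\le X^{-7\eta}$, then $Q^{-1}\sum_Q|gh_2h_3K|\ll P^3Z\calL^{C-A'/4}$. Otherwise the same quantity is $\ll P^3ZX^{7\eta-\kappa/24}$. The lemma follows on taking $A'$ large and summing over $Q$.
\end{proof}

\section{Exceptional sets}
Following Hooley \cite{Hoo1}, we treat the two squares through a divisor sum. Put $r(b)=\sum_{d|b}\chi_4(d)$ for $b\ge1$, and $r(b)=0$ for $b\le0$. This counts the solutions of $b=u^2+v^2$ with $u>0$ and $v\ge0$. Writing $F(\bfx)=x_1^4+x_2^4+x_3^4$, we have, for $X/2<n\le X$,
\begin{equation}\label{6.1}
R(n)=\sum_{1\le x_1,x_2,x_3\le P}r(n-F(\bfx))+O(P^{2+\eps}).
\end{equation}

We begin by expanding $r$ in additive characters. Let $w(u)$ be the continuous function equal to $1$ for $u\le1$, to $2-u$ on $[1,2]$, and to $0$ for $u\ge2$. For $1\le b\le X$,
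$$r(b)=\sum_{d|b}\chi_4(d)w\Bigl(\frac d{P^2}\Bigr)+\sum_{d|b}\chi_4(b/d)\Bigl(1-w\Bigl(\frac b{dP^2}\Bigr)\Bigr).$$
We substitute
$$1_{d|b}=\frac1d\sum_{l\bmod d}e\Bigl(-\frac{lb}d\Bigr),\qquad1_{d|b}\,\chi_4(b/d)=\frac{2i}{4d}\sum_{l\bmod4d}\chi_4(l)e\Bigl(-\frac{lb}{4d}\Bigr),$$
and reduce the fractions to lowest terms. Recall that $q^{-1}S_2(q,a)^2$ is $\chi_4(q)$ when $4\nmid q$, and $2i\chi_4(a)$ when $4|q$. We arrive at the identity
\begin{equation}\label{6.2}
r(b)=\sum_{q\le4P^2}\omega_q(b)\sigma_q(b),\qquad\sigma_q(b)=q^{-2}{\sum_a}^*S_2(q,a)^2e(-ab/q),
\end{equation}
where
$$\omega_q(b)=\sum_{t\ge1}\frac{\chi_4(t)}t\times\begin{cases}w(qt/P^2),&\text{when $4\nmid q$,}\\ 1-w(4b/(qtP^2)),&\text{when $4|q$.}\end{cases}$$
The non-zero terms of these series alternate in sign and decrease in size. Only the terms in one dyadic range of $t$ contribute to the derivative in $b$. Hence
\begin{equation}\label{6.3}
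|\omega_q(b)|\le1,\quad\omega_q(b)=\frac\pi4+O\Bigl(\frac{qP^2}b\Bigr),\quad\omega_q(b)-\omega_q(b')\ll\Bigl|\log\frac b{b'}\Bigr|.
\end{equation}
Since $q\sigma_q(b)$ is a combination of at most two Ramanujan sums, we have $\sigma_q(b)\ll(q,b)/q$. Thus
\begin{equation}\label{6.4}
\sum_{q\le4P^2}|\sigma_q(b)|\ll\calL\tau(b).
\end{equation}

Define $r^\sharp(b)=\frac\pi4\sum_{q\le W}\sigma_q(b)$ for $b\ge1$, and $r^\sharp(b)=0$ otherwise. Put $r^\flat=r-r^\sharp$. Counting lattice points in each residue class modulo $q$, and using the bound $\sum_{q>W}|A_3(q;n)|\ll W^{-1/4}$ of \cite[\S4]{FW}, we find that
\begin{equation}\label{6.5}
\sum_\bfx r^\sharp(n-F(\bfx))=c_0\grS(n)n^{3/4}+O(P^3W^{-1/4}+P^2W^2).
\end{equation}

The next lemma allows us to discard a thin set of values of $x_1$. Its proof is a variant of an argument of Erd\H os \cite{Erd}.

\begin{lemma}\label{l6.1}
Uniformly for $N\le X$, one has
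$$\sum_{x_2,x_3\le P}r^\flat(N-x_2^4-x_3^4)\ll P^2\calL^\eps.$$
\end{lemma}

\begin{proof}
We may take $N\ge1$. Write $b=N-x_2^4-x_3^4$, and let $\rho(d)$ be the proportion of pairs modulo $d$ with $d|b$. For $p\nmid2N$, Weil's bound and Hensel's lemma give $\rho(p)=p^{-1}+O(p^{-3/2})$ and $\rho(p^j)\le4p^{-j}$. For all $p$, we have $\rho(p^j)\le8p^{-\lceil j/4\rceil}$ by (\ref{5.1}).

As in (\ref{6.5}), the sum of $r^\sharp(b)$ is $\ll P^2\sum_{q\le W}|A_2(q;N)|+PW^2$. Here $A_2(p;N)=\chi_4(p)(\rho(p)-1/p)$, and the standard bounds for Gauss sums \cite[Chapter 4]{Vau} give $\sum_{j\ge2}|A_2(p^j;N)|\ll p^{-2}$. By multiplicativity, the sum over $q$ is $\ll\prod_{p|N}(1+C/p)\ll\calL^\eps$.

It remains to treat $r(b)$. Let $\mathbb E$ denote $P^{-2}$ times the sum over pairs with $b\ne0$. Put $k=\lceil(\log\calL)^2\rceil$ and $z=P^{1/(10k)}$. We have $r(b)\le u(b)v(|b|)$, where
$$u(b)=\prod_{p\le z,\ p\|b}(1+\chi_4(p)),$$
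and $v$ is multiplicative, with $v(p)=1$ for $p\le z$ and $v(p^j)=j+1$ in all other cases.

The number $|b|\le2P^4$ is a product of at most nine coprime factors, each either at most $P$ or a prime power. Since $v(p^j)\ll v(p^{\lfloor j/5\rfloor})$, it has a divisor $d\le P$ with $v(|b|)\ll v(d)^9$. For each fixed $s\ge1$, therefore,
\begin{equation}\label{6.6}
\mathbb E\,v(|b|)^s\ll\sum_{d\le P}v(d)^{9s}\rho(d)\ll\calL^5.
\end{equation}
Indeed, the Euler factors are at most $1+4/p+O(p^{-2})$ when $p\le z$ and $p\nmid2N$, and the other primes contribute $(\log\calL)^{O_s(1)}$.

Now fix $\lambda\in(1,2]$, and write $u(b)^\lambda=\prod_{p\le z}(1+a_p(b))$. Then $|a_p|\le3$, the function $a_p$ has period $p^2$, and it vanishes unless $p|b$. Its mean $\bar a_p$ over the pairs modulo $p^2$ is always $O(1/p)$, and equals $((1+\chi_4(p))^\lambda-1)/p+O(p^{-3/2})$ when $p\nmid2N$. Expand the product. The terms with more than $k$ factors total at most $2^{-k}\tau(|b|)^3$, and their mean is $O(1)$ by (\ref{5.2}). There are at most $P^{1/10}$ other terms. Each has period at most $P^{1/5}$, and so has mean $\prod\bar a_p+O(3^kP^{-4/5})$. Restoring the products of more than $k$ of the $\bar a_p$ costs at most $2^{-k}\prod_{p\le z}(1+2|\bar a_p|)\ll1$. Thus
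$$\mathbb E\,u(b)^\lambda=\prod_{p\le z}(1+\bar a_p)+O(1)\ll\calL^{2^{\lambda-1}-1+\eps}.$$
The lemma follows from this, (\ref{6.6}) and H\"older's inequality, on taking $\lambda$ close to $1$.
\end{proof}

We extract a prime factor from $x_1$ using Ramar\'e's weights, as in the work of Matom\"aki and Radziwi\l\l\ \cite{MR}. Let $\nu(y)$ be the number of primes in $(M_0,X^\eta]$ dividing $y$, and put
$$\theta(x)=\sum_{\substack{py=x\\ M_0<p\le X^\eta}}\frac1{1+\nu(y)}.$$
Then $0\le\theta(x)\le1$, and $\theta(x)=1$ unless $\nu(x)=0$ or $p^2|x$ for some $p>M_0$. An upper bound sieve gives $\sum_{x\le P}(1-\theta(x))\ll P\calL^{\eps-1}$. By (\ref{6.1}), (\ref{6.5}) and Lemma \ref{l6.1}, we therefore have
\begin{equation}\label{6.7}
R(n)-c_0\grS(n)n^{3/4}=\sum_\bfx\theta(x_1)r^\flat(n-F(\bfx))+O(P^3\calL^{\eps-1}).
\end{equation}

\begin{lemma}\label{l6.2}
If $\calZ\subseteq(X/2,X]$ has $Z\ge P^{1+\kappa}$ elements, then
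$$\sum_{n\in\calZ}\Bigl|\sum_\bfx\theta(x_1)r^\flat(n-F(\bfx))\Bigr|\ll P^3Z\calL^{-1}.$$
\end{lemma}

\begin{proof}
Replace the absolute values by coefficients $\xi_n$ of modulus $1$, write $x_1=py$, and split $p$ into dyadic ranges $(M,2M]$. It suffices to show, for each $M$, that
\begin{equation}\label{6.8}
\sum_{n\in\calZ}\xi_n\sum_p\sum_{y\le P/M}\frac1{1+\nu(y)}\sum_{x_2,x_3\le P}r^\flat(b)\ll P^3Z\calL^{-2},
\end{equation}
where $b=n-p^4y^4-x_2^4-x_3^4$. The condition $py\le P$ has been omitted because $r^\flat(b)=0$ for $b\le0$.

Let $\beta=\calL^{-B}$, with $B$ a large constant. Cut the range of each of the five variables into $\lceil\beta^{-2}\rceil$ equal intervals. On each of the resulting $O(\beta^{-10})$ boxes, $b$ varies by $O(\beta^2X)$.

Consider first the boxes containing a point with $b\le\beta X$. Their non-zero terms have $0<b\le2\beta X$, which leaves $O(\beta^{1/4}P)$ choices of $x_3$ once the other variables are fixed. By (\ref{6.4}) we have $r^\flat(b)\ll\calL\tau(b)$. Cauchy's inequality and (\ref{5.2}) show that these boxes contribute $O(\beta^{1/8}\calL^CP^3Z)$ in all.

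In any other box, let $b_0$ be one of the values of $b$. By (\ref{6.2}), (\ref{6.3}) and (\ref{6.4}), throughout the box one has
$$r^\flat(b)=\sum_{W<q\le4P^2}\omega_q(b_0)\sigma_q(b)+O(\beta\calL\tau(b)).$$
By (\ref{5.2}), the error terms contribute $O(\beta\calL^CP^3Z)$ in all. We now fix $B$ so that both contributions found so far are $O(P^3Z\calL^{-2})$.

In what remains, we open $\sigma_q(b)$ and use $|S_2(q,a)|^2\le2q$. The variables separate, and each box contributes at most a constant times a sum of the type in Lemma \ref{l5.2}. That lemma, with $A=10B+2$, gives (\ref{6.8}).
\end{proof}

Now take $\psi(t)=(\log2t)^c$ with $c<1$, and let $\calZ$ consist of the integers in $(X/2,X]$ counted by $E(X;\psi)$. If $Z\ge P^{1+\kappa}$, then (\ref{6.7}) and Lemma \ref{l6.2} give
$$ZP^3\calL^{-c}\ll ZP^3\calL^{\eps-1},$$
which is false for large $X$. So $Z<P^{1+\kappa}$. Since $\kappa$ is arbitrary, summation over dyadic intervals proves (\ref{1.4}).

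For (\ref{1.5}) we use the circle method as set up in \cite[\S4]{FW}. Let $\psi$ be sedately increasing, and define $\calZ$ as before. We may suppose that $Z\ge P^{7/5}$. Put $f_k(\alpha)=\sum_{x\le X^{1/k}}e(\alpha x^k)$. Let $\grM(Q)$ be the set of $\alpha\in[0,1)$ with $|q\alpha-a|\le Q/X$ for some coprime $a$ and $q\le Q$, and let $\grN=\grM(2Q)\setminus\grM(Q)$. It is shown in \cite[\S4]{FW} that, for a fixed $\nu_0>0$, suitable $\xi_n$ and some $Q\in[X^{\nu_0},P^2]$,
$$ZP^3\psi(X)^{-1}\ll\calL\int_\grN|f_2^2f_4^3K|\d\alpha,$$
and that $f_k\ll(X/Q)^{1/k}+Q^{1/2+\eps}$ on $\grN$. Hence
\begin{equation}\label{6.9}
ZP^3\psi(X)^{-1}\ll X^\eps J,\qquad\text{where}\quad J=\frac XQ\int_\grN|f_4^3K|\d\alpha.
\end{equation}
Br\"udern's lemma \cite[Lemma 2]{Bru} gives
$$\int_\grN|f_4|^4\d\alpha\ll QX^\eps,\qquad\int_\grN|K|^2\d\alpha\ll X^{\eps-1}(Q^2Z+QZ^2).$$
If $Q\le P^{4/3}$, we bound one factor $f_4$ pointwise and apply Schwarz's inequality. This gives $J\ll P^{3+\eps}ZQ^{-1/4}$, contradicting (\ref{6.9}). So $Q>P^{4/3}$.

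Hua's bound $\int_0^1|f_4|^8\d\alpha\ll P^{5+\eps}$ now gives $\int_\grN|f_4|^6\d\alpha\ll Q^{1/2}P^{5/2+\eps}$. We apply Schwarz's inequality to $|f_4|^3\cdot|K|$, and also to $|f_4|^2\cdot|f_4K|$ with (\ref{5.6}). The results are
$$J\ll P^{13/4+\eps}(Q^{1/4}Z^{1/2}+Q^{-1/4}Z)\quad\text{and}\quad J\ll P^{17/4+\eps}Q^{-1/2}Z^{3/4}.$$
The term involving $Q^{-1/4}Z$ is $O(P^{35/12+\eps}Z)$, and is negligible in (\ref{6.9}). A geometric mean of the other two bounds, with weights $\frac23$ and $\frac13$, yields
$$ZP^3\psi(X)^{-1}\ll P^{43/12+\eps}Z^{7/12}.$$
Thus $Z\ll P^{7/5+\eps}\psi(X)^{12/5}$, and dyadic summation completes the proof of Theorem \ref{t2}.

To deduce Corollary \ref{c2}, we check that $\grS(n)\gg1$. Its local factors are $1+O(p^{-3/2})$, uniformly in $n$. For odd $p$, one of $n$ and $n-1$ is a unit, and hence a sum of two squares modulo $p$ that are not both zero. Modulo $8$, the values $1$ and $5$ of $u^2+v^2$, with $u$ odd, combine with the values $0,1,2,3$ of $F$ to give every class. By Hensel's lemma, each local factor therefore has a positive lower bound independent of $n$. The first assertion now follows from (\ref{1.4}). For the second, observe that when $n$ is large, the positive integers $n-b$ with $b\in\mathcal B$ outnumber the exceptions.

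\end{document}
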